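\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dx}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Quasi-linear KdV systems: a short proof]{A short proof of local well-posedness for quasi-linear systems generalizing KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Akhunov's theorem that quasi-linear third order systems with a symmetric positive definite leading coefficient are locally well-posed for large data in a weighted Sobolev space. The gauge behind the local smoothing estimate is built into the inner product, and a Galerkin scheme in that inner product produces the solution. All remaining assertions follow from one linear theorem. Neither artificial viscosity nor Bona--Smith approximation is used.
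\end{abstract}

\maketitle

\section{Introduction}

We study the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\dt u+a(x,t,u,u_x,u_{xx})\,u_{xxx}+b(x,t,u,u_x,u_{xx})\,u_{xx}\\
\qquad{}+c(x,t,u,u_x)\,u_x+d(x,t,u)\,u=f(x,t),\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for $u:\R\times I\to\R^n$, where $I=[0,T]$ and $T\le1$. The coefficients are real $n\times n$ matrices. The KdV equation is the case $n=1$, $a=1$, $b=d=0$, $c=u$.

Semilinear systems of this type were solved in weighted spaces by Kenig and Staffilani \cite{KS97}. Craig, Kappeler and Strauss \cite{CKS92} treated nonlinear scalar equations under a sign condition on the second order term. Akhunov \cite{Akh13} proved that \eqref{eq} is locally well-posed with no sign or smallness condition, by adapting the method of Kenig, Ponce and Vega \cite{KPV04} for quasi-linear Schr\"odinger equations. Our purpose is to give a simpler proof of his theorem.

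The main difficulty is present in the linear system
\begin{equation}\label{lin}
\dt w+Lw=g,\qquad w(0)=w_0,\qquad L=\sum_{i=0}^3A_i(x,t)\,\partial_x^i .
\end{equation}
The coefficients $A_2$ and $\partial_xA_3$ can act as a backward diffusion, so the plain energy method fails. When they decay, this loss is outweighed by Kato's local smoothing effect \cite{Ka83}, which appears once the energy is measured with a bounded increasing weight, called the gauge. We use the same gauged estimate as \cite{Akh13}.

In \cite{Akh13} several further layers separate this estimate from well-posedness. A parabolic regularization is solved by contraction, using weighted semigroup bounds. The data are mollified to justify estimates uniform in the viscosity, which is then sent to zero. Finally a Bona--Smith argument \cite{BS75}, with and without weights, recovers continuity in the top norm. The later work on scalar equations by Mietka \cite{Mie17} and by Akhunov, Ambrose and Wright \cite{AAW19} also combines viscosity with Bona--Smith approximation. The nonlinear interpolation theorem of \cite{ABITZ} offers an alternative to the last step, once solutions have been constructed and tame estimates have been proved in a stronger norm.

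We replace these layers by two observations.
\begin{itemize}
\item The gauge can be chosen independent of time and of the solution, so it is part of a fixed inner product. Orthogonal projections for that inner product preserve the energy inequality exactly. A Galerkin scheme therefore yields a solution, with no error terms to estimate.
\item Each weighted derivative of $u$ that enters the norm solves a system \eqref{lin} whose forcing is controlled by fewer derivatives. So time continuity, continuous dependence and persistence of regularity all follow from one statement: weak solutions of \eqref{lin} are continuous in $L^2$ and stable under perturbation of $L$.
\end{itemize}
The underlying tools are classical. The Galerkin lemma is a version of the existence theorem of Kato and Lai \cite{KL84}. Deducing continuous dependence from linear stability is an idea of Kato \cite{Ka75}; see also \cite{BK18} and \cite[Section 6]{IT23}. Our contribution is to combine them with the gauge. No result of the papers above is used without proof.

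We work in the spaces of \cite{Akh13}. Let $\jap{x}=(1+x^2)^{1/2}$. For an integer $s\ge0$, the space $H^{s,2}\subset H^{s+6}$ is defined by
\begin{gather*}
\norm{v}_{H^{s,2}}^2=\sum_{(p,k)\in\Lambda_s}\norm{\jap{x}^p\partial_x^kv}_{L^2}^2,\\
\Lambda_s=\{(p,k):\ p\in\{0,1,2\},\ 0\le k\le s+6-3p\}.
\end{gather*}
Data and solutions lie, respectively, in
\[
Y=H^{8,2}\times\big(L^1_{[-1,1]}H^{8,2}\cap C^0_{[-1,1]}H^{4,2}\big),
\qquad X_I=C^0_IH^{8,2}\cap C^1_IH^{4,2},
\]
each normed by the sum of the norms involved.

\subsection*{Coefficient assumptions}
We regard $a,b,c,d$ as functions of $x\in\R$, $\abs t\le1$ and $z=(z_0,z_1,z_2)\in\R^{3n}$. We write $A^\dag=\frac12(A-A^T)$.
\begin{enumerate}
\item[(NL1)] \emph{Dispersion.} The matrix $a$ is symmetric. For each $M$ there is $\lambda_M>0$ such that $a(x,0,z)\ge\lambda_M$ when $\abs z\le M$.
\item[(NL2)] \emph{Regularity.} For $\alpha\le1$ and $\abs\beta\le J$, the derivatives $\dt^\alpha\partial_{x,z}^\beta$ of $a,b,c,d$ are continuous, and they are bounded by $C_{J,M}$ when $\abs z\le M$.
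\item[(NL3)] \emph{Decay.} For some $\delta>\frac12$ and some $C_0$,
\[
\jap{x}^{2\delta}\big(\abs{\partial_xa(x,t,0)}+\abs{b(x,t,0)}\big)+\jap{x}^{\delta}\abs{c^\dag(x,t,0)}\le C_0 .
\]
\end{enumerate}
In \cite{Akh13} the decay is imposed at $t=0$ and on the time derivatives, which gives (NL3) after integration in $t$. A decay condition on $\partial_xb^\dag$ is also assumed there, but we do not need it.

\subsection*{Main Theorem}
\begin{theorem}\label{thm:main}
Assume \textup{(NL1)--(NL3)} with $J\ge15$. For every $R>0$ there is $T>0$ such that the following hold on $I=[0,T]$ for all data with $\norm{(u_0,f)}_Y<R$.
\begin{enumerate}
\item \emph{Existence.} Problem \eqref{eq} has a solution $u\in X_I$.
\item \emph{Uniqueness.} It has no other solution in $X_I$.
\item \emph{Continuous dependence.} The map $(u_0,f)\mapsto u$ is continuous from this ball of $Y$ to $X_I$.
\item \emph{Persistence of regularity.} Let $s>8$ be an integer with $J\ge s+6$. If also $u_0\in H^{s,2}$ and $f\in L^1_{[-1,1]}H^{s,2}$, then $u\in C^0_IH^{s,2}$.
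\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Akh13}, where $J\ge19$ and $\delta=1$. The smoothness needed for (4) is left implicit there, but the proof also differentiates the coefficients at least $s+6$ times. If (NL2) holds for every $J$, then (4) holds for every $s$.

For finite $J$ some restriction on $s$ is unavoidable. Take $\eta\in C_c^{J+3}\setminus H^{J+4}$ with $\abs\eta\le\frac12$, and $\psi\in C_c^\infty$ equal to $1$ on the support of $\eta$. Then $u=\psi+t\eta$ solves $u_t+u_{xxx}+du=\psi'''$ with $d=-(\eta+t\eta''')/(1+t\eta)$. The data are smooth and (NL1)--(NL3) hold, yet $u(t)\notin H^{J-2,2}$ for $t\ne0$.

Negative times are covered by the substitution $(x,t)\mapsto(-x,-t)$. The proof also gives the local smoothing property noted in \cite{Akh13}: for $(p,k)\in\Lambda_8$, the function $\jap{x}^{-\delta}\partial_x(\jap{x}^p\partial_x^ku)$ lies in $L^2(\R\times I)$.

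Section \ref{sec:lin} treats the linear system. In Section \ref{sec:trunc} we solve \eqref{eq} with a cutoff in front of the spatial terms. In Section \ref{sec:remove} we show that the cutoff is never active and finish the proof.

\subsection*{Notation}
From now on $\dx$ and a prime denote the total derivative in $x$, while $\norm\cdot$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\R;\R^n)$. Matrices carry the operator norm. Decreasing $\delta$ weakens (NL3), so we assume $\frac12<\delta<1$, and we put $\rho=\jap{x}^{-\delta}$. Dependence of constants on $n$, $\delta$ and the bounds in (NL1)--(NL3) is not displayed. No constant depends on $T\le1$.

\section{Linear estimate}\label{sec:lin}

We say that the operator $L$ in \eqref{lin} belongs to $\A(K,K')$ if the following hold on $\R\times I$.
\begin{enumerate}
\item[(L1)] \emph{Dispersion.} $A_3$ is symmetric and $A_3\ge K^{-1}$.
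\item[(L2)] \emph{Regularity.} For $j\le i+4$, the derivative $\dx^jA_i$ is continuous and bounded by $K'$.
\item[(L3)] \emph{Decay.} $\abs{A_3'}+\abs{A_2}\le K\rho^2$ and $\abs{A_1^\dag}\le K'\rho$.
\end{enumerate}
As in \cite{Akh13}, we keep two constants because the gauge must depend only on the first. In this section $C$ depends only on $K$ and $K'$. A \emph{weak solution} of \eqref{lin} is a weakly continuous map $w:I\to H^{-1}$ that takes the initial value $w_0$ and satisfies the equation in the sense of distributions.

\begin{theorem}\label{thm:lin}
Let $L\in\A(K,K')$, $w_0\in L^2$ and $g\in L^1_IL^2$. Then \eqref{lin} has exactly one weak solution. It belongs to $C^0_IL^2$ and satisfies
\begin{equation}\label{est}
\norm{w}_{C^0_IL^2}+\norm{\rho w'}_{L^2_IL^2}\le C\big(\norm{w_0}+\norm{g}_{L^1_IL^2}\big).
\end{equation}
Suppose that the coefficients of $L^m\in\A(K,K')$ converge pointwise to those of $L$, and let $w^m$ be the solution for $L^m$ with data $(w_0^m,g^m)\in L^2\times L^1_IL^2$. Then
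\begin{equation}\label{stab}
\limsup_{m\to\infty}\norm{w^m-w}_{C^0_IL^2}\le C\limsup_{m\to\infty}\big(\norm{w_0^m-w_0}+\norm{g^m-g}_{L^1_IL^2}\big).
\end{equation}
\end{theorem}

\subsection{Coefficient estimates}
For every $k\ge0$ define
\begin{equation}\label{Lk}
L_k=\sum_{i=0}^3A_i^k\dx^i,\qquad A_i^k=\sum_{l=0}^{3-i}\binom kl\dx^lA_{i+l}.
\end{equation}
When the coefficients have $k$ derivatives, the Leibniz rule reads
\begin{equation}\label{leib}
\dx^kL=L_k\dx^k+(\text{an operator of order less than }k).
\end{equation}
Let $\check L$ be obtained from the formal adjoint $L^*$ by the substitution $(x,t)\mapsto(-x,T-t)$.

\begin{lemma}\label{lem:class}
If $L\in\A(K,K')$, then $\abs{A_2'}\le C\rho$. Moreover $L_k\in\A((k+1)K,C_k)$ and $\check L\in\A(4K,C)$, where $C_k$ depends only on $k,K,K'$.
\end{lemma}

\begin{proof}
We use Landau's interpolation argument. Taylor's formula with step $h=\rho(x)\le1$ gives
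\[
h\abs{A_2'(x)}\le\abs{A_2(x+h)}+\abs{A_2(x)}+K'h^2\le Ch^2,
\]
which is the first claim. The three leading coefficients of $L_k$ are
\[
A_3,\qquad A_2+kA_3',\qquad A_1+kA_2'+\tbinom k2A_3'' .
\]
Those of $\check L$ are $A_3$, $A_2^T-3A_3'$ and $A_1^T-2(A_2^T)'+3A_3''$, evaluated at $(-x,T-t)$. Since $A_3''$ is symmetric, (L1) and (L3) follow. In both operators the coefficient of $\dx^i$ is a combination of the matrices $\dx^lA_{i+l}$ or their transposes, so (L2) follows too.
\end{proof}

The gauge is
\[
\omega_K(x)=\exp\Big((K^2+K)\int_{-\infty}^x\rho^2\Big).
\]
It is at least $1$, and it is bounded together with all its derivatives because $2\delta>1$.

\begin{proposition}\label{prop:energy}
If $L\in\A(K,K')$ and $w\in H^3$, then at each time
\[
(Lw,\omega_Kw)\ge\norm{\rho w'}^2-C\norm w^2 .
\]
\end{proposition}

\begin{proof}
Put $B_i=\omega_KA_i$ and $Q=B_3''-B_2'+B_1$. Integrating by parts and using the symmetry of $B_3$, we find
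\[
(Lw,\omega_Kw)=\big((\tfrac32B_3'-B_2)w',w'\big)+(Qw',w)+(B_0w,w).
\]
By (L1) and (L3), as quadratic forms,
\[
\tfrac32B_3'-B_2=\omega_K\big(\tfrac32(K^2+K)\rho^2A_3+\tfrac32A_3'-A_2\big)\ge\tfrac32\rho^2 .
\]
One more integration by parts gives $(Qw',w)=(Q^\dag w',w)-\frac12(Q'w,w)$. Here $Q'$ is bounded, and $\abs{Q^\dag}\le C\rho$ by (L3) and Lemma \ref{lem:class}. Hence $\abs{(Qw',w)}\le\frac12\norm{\rho w'}^2+C\norm w^2$.
\end{proof}

\subsection{Galerkin approximation}
The next lemma will solve both the linear and the nonlinear problem. Let $H$ be either $H^4$, with $\Lambda=\{(0,k):0\le k\le4\}$, or $H^{8,2}$, with $\Lambda=\Lambda_8$. Given a gauge $\omega$ as above, equip $H$ with the equivalent inner product
\begin{equation}\label{ip}
(v,w)_H=\sum_{(p,k)\in\Lambda}\big(\jap{x}^p\dx^kv,\ \omega\jap{x}^p\dx^kw\big).
\end{equation}
Let $V$ be the set of $v$ such that $\dx^jv\in H$ for all $j\ge0$.

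\begin{lemma}\label{lem:gal}
Let $P:I\times H\to L^2$ be sequentially continuous for the weak topologies, and let $\gamma\ge0$. Suppose that
\[
P(t,v)\in H\quad\text{and}\quad(P(t,v),v)_H\ge-\gamma\norm v_H^2
\]
whenever $v\in V$ and $\norm v_H\le M$. Let $u_0\in H$ and $f\in L^1_IH\cap C^0_IL^2$ satisfy $e^{\gamma T}(\norm{u_0}_H+\norm f_{L^1_IH})<M$. Then there is a weakly continuous $u:I\to H$ with $\norm{u(t)}_H\le M$ and
\begin{equation}\label{int}
u(t)=u_0+\int_0^t\big(f(\tau)-P(\tau,u(\tau))\big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty$ define $e_\psi\in H$ by $(v,e_\psi)_H=(v,\psi)$ for all $v\in H$. We first check that $e_\psi\in V$, by the usual translation argument. Let $S_h$ be the operator on $H$ that represents the form \eqref{ip} with the weights $\omega\jap{x}^{2p}$ evaluated at $x+h$. Every derivative of such a weight is bounded by a multiple of the weight. So $S_h$ is smooth in $h$ in operator norm, and $S_0$ is the identity. Translating the definition of $e_\psi$ gives
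\[
S_h\big[e_\psi(\cdot+h)\big]=e_{\psi(\cdot+h)} .
\]
Thus $h\mapsto e_\psi(\cdot+h)$ is a smooth $H$-valued map near $h=0$. Its derivatives at $0$ are the functions $\dx^je_\psi$, which therefore lie in $H$.

Choose linearly independent $\psi_j\in C_c^\infty$ whose span is dense in $L^2$. The map $\psi\mapsto e_\psi$ is linear and injective, so by Gram--Schmidt we may assume that the $e_j=e_{\psi_j}$ are orthonormal in $H$. They form a basis, since a vector orthogonal to all $e_j$ is $L^2$-orthogonal to all $\psi_j$. By Peano's theorem the system
\begin{equation}\label{ode}
\dot y_j=\big(f-P(t,u_m),\psi_j\big),\quad y_j(0)=(u_0,\psi_j)\quad(j\le m),\qquad u_m=\sum_{j\le m}y_je_j,
\end{equation}
has a local solution, and $\norm{u_m(0)}_H\le\norm{u_0}_H$. As long as $\norm{u_m}_H\le M$, multiplying by $y_j$ and summing gives
\[
\tfrac12\tfrac d{dt}\norm{u_m}_H^2=\big(f-P(t,u_m),u_m\big)_H\le\norm f_H\norm{u_m}_H+\gamma\norm{u_m}_H^2 .
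\]
By Gronwall's inequality $\norm{u_m}_H$ stays below $M$, and $u_m$ extends to all of $I$.

By weak compactness, $P$ maps $I\times\{\norm v_H\le M\}$ to a bounded subset of $L^2$. So for each $j$ the coordinate $y_j$ is Lipschitz, uniformly in $m$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which every coordinate converges uniformly. Then $u_m(t)\rightharpoonup u(t)$ in $H$ for every $t$, where $u$ is weakly continuous and bounded by $M$. Dominated convergence in the integrated form of \eqref{ode} gives \eqref{int} tested against each $\psi_j$, and hence \eqref{int}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}
\emph{Existence.} First let $w_0$ and $g$ be smooth and compactly supported. Take $H=H^4$, $\omega=\omega_{5K}$ and $P(t,v)=L(t)v$. Apply Proposition \ref{prop:energy} to $L_0,\dots,L_4$ and use \eqref{leib}. This gives $(Lv,v)_H\ge-C\norm v_H^2$ for all $v\in V$. Lemma \ref{lem:gal}, with $M$ large, yields a solution that is bounded and weakly continuous in $H^4$, hence Lipschitz in $H^1$. We call such solutions \emph{regular}. By Proposition \ref{prop:energy}, every regular solution satisfies
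\[
\tfrac12\tfrac d{dt}(w,\omega_Kw)+\norm{\rho w'}^2\le C\norm w^2+(g,\omega_Kw)
\]
for almost every $t$, and \eqref{est} follows by Gronwall's inequality. By linearity and density, all data in $L^2\times L^1_IL^2$ have a solution in $C^0_IL^2$ that satisfies \eqref{est}.

\emph{Uniqueness.} Let $w$ be a weak solution with zero data. It is bounded in $H^{-1}$, hence Lipschitz in $H^{-4}$. Given $\varphi\in C_c^\infty(\R\times(0,T))$, the existence step applied to $\check L$ provides a regular solution of
\[
-\dt y+L^*y=\varphi,\qquad y(T)=0.
\]
The pairing $\langle w,y\rangle$ is then Lipschitz in $t$ and vanishes at $t=0$ and $t=T$. Its derivative is $-\langle Lw,y\rangle+\langle w,\dt y\rangle=-\langle w,\varphi\rangle$ almost everywhere. So $\int_I\langle w,\varphi\rangle\,dt=0$ for all $\varphi$, and $w=0$.

\emph{Stability.} Let $y$ be a regular solution for $L$ whose data $(y_0,h)$ are within $\varepsilon$ of $(w_0,g)$ in $L^2\times L^1_IL^2$. Then
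\[
(\dt+L^m)(w^m-y)=g^m-h+(L-L^m)y,
\]
and $(L-L^m)y\to0$ in $L^1_IL^2$ by dominated convergence. Apply \eqref{est} to $w^m-y$ and to $w-y$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives \eqref{stab}.\qed

\section{Existence for a truncated problem}\label{sec:trunc}

Let $F(x,t,z_0,\dots,z_3)=az_3+bz_2+cz_1+dz_0$ and $N(t,v)=F(x,t,v,v',v'',v''')$, so that \eqref{eq} reads $\dt u+N(t,u)=f$. The linearization of $N$ at $v$ is
\[
L[v]=\sum_{i=0}^3A_i[v]\,\dx^i,\qquad A_i[v]=(\partial_{z_i}F)(x,t,v,v',v'',v''').
\]
In particular $A_3[v]=a(x,t,v,v',v'')$. Let $L_k[v]$ and $A_i^k[v]$ be given by \eqref{Lk}.

\subsection{Preliminary estimates}
For smooth $v$ and $k\le J$, the chain rule writes each component of $\dx^kN(t,v)$ as a sum of \emph{monomials}
\begin{equation}\label{mono}
\Gamma(x,t,v,v',v'')\,\dx^{i_1}v\cdots\dx^{i_r}v,\qquad r\ge1,\quad i_l\le k+3 .
\end{equation}
Here $\Gamma$ is a constant multiple of a derivative, of order at most $k$, of an entry of a coefficient. We suppress the component indices of the factors. Moreover
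\begin{equation}\label{count}
\sum_l\max(i_l-2,0)\le k+1,
\end{equation}
since this holds for $k=0$ and each differentiation adds at most $1$ to the sum.

We always estimate $\jap{x}^p$ times a monomial in the same way. A factor of highest order takes the weight and is placed in $L^2$, and everything else is placed in $L^\infty$. Differences are estimated likewise, by changing $\Gamma$ or one factor at a time. For $(p,k)\in\Lambda_4$, every factor has order at most $13-3p$, so (NL2) and the Sobolev embedding show that
\begin{equation}\label{moser}
N:[-1,1]\times H^{8,2}\to H^{4,2}\ \text{ is Lipschitz on bounded sets,}\qquad N(t,0)=0 .
\end{equation}

The next lemma isolates the terms that lose derivatives. Note that it allows $(p,k)\in\Lambda_{s+1}$ although $v$ is only in $H^{s,2}$. This spare derivative will give persistence of regularity.

\begin{lemma}\label{lem:struct}
Let $s\ge8$, $(p,k)\in\Lambda_{s+1}$ and $k\le J$. For $\norm v_{H^{s,2}}\le M$ we have, in the sense of distributions,
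\begin{equation}\label{struct}
\jap{x}^p\dx^kN(t,v)=L_k[v]\big(\jap{x}^p\dx^kv\big)+G_{p,k}(t,v),
\end{equation}
where $\norm{G_{p,k}(t,v)}\le C(s,M)\norm v_{H^{s,2}}$. If $k<J$, then $G_{p,k}(t,\cdot)$ is Lipschitz from this ball to $L^2$, uniformly in $t$.
\end{lemma}

\begin{proof}
First let $v\in C_c^\infty$, and write $\dx^kN(t,v)=\Phi(x,t,v,\dots,\dx^{k+3}v)$. Replace $v$ by $v+\varepsilon h$ and differentiate at $\varepsilon=0$:
\[
\sum_j(\partial_{z_j}\Phi)\,\dx^jh=\dx^k\big(L[v]h\big).
\]
Comparing coefficients with \eqref{leib}, we get $\partial_{z_{k+i}}\Phi=A_i^k$ for $0\le i\le3$. (These are algebraic identities among derivatives of $a,b,c,d$ of order at most $\max(k,3)$, so in deriving them we may assume that the coefficients are smooth.)

Now $A_3[v]$ involves two derivatives of $v$, and the other $A_i[v]$ involve three. By \eqref{Lk}, the $A_i^k[v]$ involve at most five. It follows that
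\[
\Psi=\Phi-\sum_{i=0}^3A_i^k\,z_{k+i}
\]
does not depend on $z_j$ for $j\ge\max(k,6)$. Setting these variables to zero expresses $\Psi=\dx^kN(t,v)-L_k[v]\dx^kv$ as a sum of monomials whose factors have order at most
\[
\max(k-1,5)\le s+6-3p ,
\]
and in which $\Gamma$ has order at most $\max(k,3)$. Factors of order at most $s+5$ are controlled in $L^\infty$ by $\norm v_{H^{s,2}}$. A factor of order $s+6$ can occur only if $k=s+7$. In that case the monomial comes from $\Phi$, and by \eqref{count} it has only one such factor. So $\jap{x}^p\Psi$ satisfies the asserted bounds.

It remains to move the weight through $L_k[v]$, which is needed only if $p\ge1$. The commutator is a sum of constant multiples of
\[
A_i^k[v]\,\big(\dx^l\jap{x}^p\big)\,\dx^jv,\qquad l\ge1,\quad j\le k+2 .
\]
Since $\abs{\dx^l\jap{x}^p}\le C\jap{x}^{p-1}$ and $(p-1,k+2)\in\Lambda_s$, these terms satisfy the bounds too.

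Finally, the explicit expression just found defines $G_{p,k}(t,\cdot)$ as a continuous map $H^{s,2}\to L^2$. The other two terms of \eqref{struct} are continuous from $H^{s,2}$ to distributions, because $\jap{x}^p\dx^kv$ is controlled in $H^{-1}$. So \eqref{struct} extends from $C_c^\infty$ by density.
\end{proof}

\subsection{Adapting the linear estimate}
The constant $K$ will be controlled by the weak norm
\[
\abs v_*=\sup_x\ \rho^{-2}\sum_{k=0}^3\abs{\dx^kv},\qquad\text{which satisfies}\quad\abs v_*\le C_*\norm v_{H^{4,2}} .
\]
Fix $R$ and put $\mu=2C_*R$. By (NL1) and (NL2) there is $T_0\in(0,1]$ such that $a(x,t,z)\ge\frac12\lambda_{2\mu}$ for $\abs z\le2\mu$ and $0\le t\le T_0$. From now on $T\le T_0$.

\begin{lemma}\label{lem:adm}
There is $K=K(R)$ with the following property. If $v:I\to H^{8,2}$ is weakly continuous, $\abs{v(t)}_*\le2\mu$ and $\norm{v(t)}_{H^{8,2}}\le M$, then $L[v]\in\A(K,K')$ with $K'=K'(R,M)$.
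\end{lemma}

\begin{proof}
Condition (L1) holds by the choice of $T_0$. Condition (L2) involves at most nine derivatives of $v$. These are bounded and continuous in $(x,t)$, because $v$ is weakly continuous in $H^{14}$.

For (L3), note that $A_3[v]'$, $A_2[v]$ and $A_1[v]$ are functions of $(x,t,v,v',v'',v''')$ that are Lipschitz in the last four variables on bounded sets, uniformly in $(x,t)$. At $v=0$ they equal $(\partial_xa)(x,t,0)$, $b(x,t,0)$ and $c(x,t,0)$. They therefore differ from these matrices by at most $C(\mu)\rho^2$, and (NL3) gives (L3).
\end{proof}

\subsection{Uniform estimate}
Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\mu]$ and to $0$ on $[2\mu,\infty)$. The truncated problem is
\begin{equation}\label{trunc}
\dt u+P(t,u)=f,\qquad u(0)=u_0,\qquad P(t,v)=\chi(\abs v_*)\,N(t,v).
\end{equation}

\begin{proposition}\label{prop:trunc}
There are $M$ and $T>0$, depending only on $R$, such that for $\norm{(u_0,f)}_Y<R$ problem \eqref{trunc} has a weakly continuous solution $u:I\to H^{8,2}$ with $\norm{u(t)}_{H^{8,2}}\le M$.
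\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:gal} with $H=H^{8,2}$ and $\omega=\omega_{15K}$, where $K=K(R)$ comes from Lemma \ref{lem:adm}. With $\Omega=\sup\omega^{1/2}$ we have
\[
\norm v_{H^{8,2}}\le\norm v_H\le\Omega\norm v_{H^{8,2}} .
\]
Set $M=2\Omega R$. There is no circularity here, since $K$ does not depend on $M$.

Suppose that $t_m\to t$ and $v_m\rightharpoonup v$ in $H$. For $k\le3$ the functions $\jap{x}^2\dx^k(v_m-v)$ are uniformly bounded and tend to zero locally uniformly. Since $\delta<1$, this gives $\abs{v_m-v}_*\to0$. So $P(t_m,v_m)\to P(t,v)$ pointwise, with bounded $L^2$ norms, and hence weakly in $L^2$.

Next let $v\in V$ and $\norm v_H\le M$. If $\abs v_*>2\mu$, then $P(t,v)=0$. Otherwise Lemmas \ref{lem:adm} and \ref{lem:class} give $L_k[v]\in\A(15K,C(R))$ for $k\le14$. Put $W_{p,k}=\jap{x}^p\dx^kv\in H^3$. Lemma \ref{lem:struct} shows that $N(t,v)\in H$, and together with Proposition \ref{prop:energy} it gives
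\[
(N(t,v),v)_H=\sum_{(p,k)\in\Lambda_8}\big(L_k[v]W_{p,k}+G_{p,k}(t,v),\ \omega W_{p,k}\big)\ge-\gamma\norm v_H^2
\]
with $\gamma=\gamma(R)\ge0$. As $0\le\chi\le1$, the same inequality holds for $P$. Lemma \ref{lem:gal} now applies once $e^{\gamma T}\le2$.
\end{proof}

\section{Removing the truncation}\label{sec:remove}

We now prove Theorem \ref{thm:main}. Let $u$ be the solution from Proposition \ref{prop:trunc}. We will decrease $T$ twice, each time in terms of $R$ only.

By \eqref{int} and \eqref{moser}, $\norm{u(t)}_{H^{4,2}}\le R+C(R)T$. Decrease $T$ so that the right side is at most $2R$. Then
\begin{equation}\label{low}
\abs{u(t)}_*\le\mu\qquad(t\in I).
\end{equation}
The cutoff therefore equals $1$, and $u$ solves \eqref{eq}.

\subsection{Uniqueness}
Let $\tilde u$ be a weakly continuous $H^{8,2}$-valued solution of \eqref{eq} on $I'=[0,T']\subset I$, with data $(\tilde u_0,\tilde f)\in Y$ and with $\abs{\tilde u(t)}_*\le2\mu$. Then
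\[
N(t,u)-N(t,\tilde u)=\bar L(u-\tilde u),\qquad\bar L=\int_0^1L[\theta u+(1-\theta)\tilde u]\,d\theta .
\]
Conditions (L1)--(L3) are preserved by averaging. So Lemma \ref{lem:adm} and Theorem \ref{thm:lin} give
\begin{equation}\label{lip}
\norm{u-\tilde u}_{C^0_{I'}L^2}\le C\big(\norm{u_0-\tilde u_0}+\norm{f-\tilde f}_{L^1_{I'}L^2}\big),
\end{equation}
where $C$ depends on $R$ and on $\sup_t\norm{\tilde u(t)}_{H^{8,2}}$.

Now let $\tilde u\in X_I$ be any solution with the same data as $u$. The function $\abs{\tilde u(t)}_*$ is continuous, and it is at most $\mu$ at $t=0$. If it reached $2\mu$ at a first time $T'$, then \eqref{lip} would give $\tilde u(T')=u(T')$, contradicting \eqref{low}. Hence \eqref{lip} applies on all of $I$, and $\tilde u=u$. This proves (2).

\subsection{Time continuity and persistence of regularity}
Suppose that $u$ is weakly continuous in $H^{s,2}$ for some $s\ge8$. Let $\sigma\in\{s,s+1\}$ satisfy $\sigma+6\le J$, and assume that $u_0\in H^{\sigma,2}$ and $f\in L^1_IH^{\sigma,2}$. We claim that $u\in C^0_IH^{\sigma,2}$.

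For $(p,k)\in\Lambda_\sigma$, the function $W=\jap{x}^p\dx^ku$ is weakly continuous in $H^{-1}$. By Lemma \ref{lem:struct} it is a weak solution of
\begin{equation}\label{W}
\dt W+L_k[u]W=\jap{x}^p\dx^kf-G_{p,k}(t,u),\qquad W(0)=\jap{x}^p\dx^ku_0 .
\end{equation}
The data of \eqref{W} lie in $L^2\times L^1_IL^2$. The operator $L_k[u]$ satisfies (L1)--(L3) by \eqref{low} and Lemmas \ref{lem:adm} and \ref{lem:class}. Theorem \ref{thm:lin} gives $W\in C^0_IL^2$, which proves the claim.

The case $\sigma=s=8$ shows that $u\in C^0_IH^{8,2}$. Then $\dt u=f-N(t,u)\in C^0_IH^{4,2}$ by \eqref{moser}, so $u\in X_I$. This proves (1). The case $\sigma=s+1$ and induction on $s$ prove (4), on the same interval $I$.

\subsection{Continuous dependence}
Let $(u_0^m,f^m)\to(u_0,f)$ in the ball of radius $R$ in $Y$, and let $u^m$ be the corresponding solutions. Put
\[
D=\limsup_{m\to\infty}\norm{u^m-u}_{C^0_IH^{8,2}}\le2M .
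\]
By \eqref{lip}, $u^m\to u$ in $C^0_IL^2$. Since the $u^m$ are bounded in $H^{14}$, their derivatives of order at most five converge uniformly. So for $k\le14$ the coefficients of $L_k[u^m]$ converge to those of $L_k[u]$, and all these operators lie in one class $\A(15K,C(R))$.

Apply \eqref{stab} to \eqref{W} for each $(p,k)\in\Lambda_8$. The contributions of the data tend to zero. Since $k\le14<J$, Lemma \ref{lem:struct} gives
\[
\norm{G_{p,k}(t,u^m)-G_{p,k}(t,u)}_{L^1_IL^2}\le C(R)\,T\,\norm{u^m-u}_{C^0_IH^{8,2}} .
\]
Summing over $(p,k)$, we obtain $D\le C_1TD$ with $C_1$ depending only on $R$. Decrease $T$ so that $C_1T<1$. Then $D=0$. Finally, the equation and \eqref{moser} give $\dt u^m\to\dt u$ in $C^0_IH^{4,2}$. This proves (3) and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
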